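\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\title[The index and the Betti numbers]{On the index and the Betti numbers of a symplectic manifold with a Hamiltonian circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\omega)$ be a compact, connected symplectic manifold of dimension $2n$ with a non-trivial Hamiltonian circle action, and let $k_0$ be its index. Sabatini proved that $k_0\le n+1$ if the fixed points are isolated. For positive monotone manifolds we sharpen this to the Mukai inequality $b_2(M)(k_0-1)\le n$, and we show that equality forces the integral cohomology ring, the Chern classes and the weights to be those of a product of projective spaces. The inequality needs only an isolated extremum of the moment map, and it also holds for the pseudoindex.

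With no assumption on monotonicity or on the fixed point set, we prove that the minimal Chern number is at most $n+1$, and that it equals $n+1$ only if $M$ has the rational cohomology ring of $\C P^n$. If the fixed points are isolated, $M$ is then homotopy equivalent to $\C P^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact, connected symplectic manifold of dimension $2n>0$ with first Chern class $c_1$. Its \emph{index} $k_0$ is the largest integer dividing $c_1$ in $H^2(M;\Z)$ modulo torsion, and is $0$ if $c_1$ is torsion. Its \emph{minimal Chern number} $N\ge0$ is defined by $c_1(\pi_2(M))=N\Z$. Thus $N$ is a multiple of $k_0$, and $N=k_0$ if $M$ is simply connected. We call $M$ \emph{positive monotone} if $c_1$ is a positive multiple of $[\omega]$.

\emph{In what follows, a {\bf Hamiltonian $S^1$-space} is such a manifold together with a non-trivial Hamiltonian circle action. Conditions on the fixed point set will always be stated explicitly.}

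The main theorem of Sabatini \cite[Theorem 1.2]{Sa} says that the Hilbert polynomial of an almost complex $S^1$-manifold with isolated fixed points vanishes at $-1,\dots,-k_0+1$. Hence $k_0\le n+1$ unless this polynomial is zero. In the Hamiltonian case it is never zero, and so \cite[Corollary 1.3]{Sa}
\begin{equation}\label{sab}
1\le k_0=N\le n+1
\end{equation}
for Hamiltonian $S^1$-spaces with isolated fixed points. For Fano manifolds the bound $n+1$ characterises $\C P^n$ \cite{KO}, and it is refined by the Mukai conjecture. This suggests the following.

\begin{question}
Does \eqref{sab} improve as $b_2(M)$ grows? Which spaces are extremal? Must the fixed points be isolated?
\end{question}

Our main result is proved in Sections \ref{sec:ineq} and \ref{sec:eq}.

\begin{theorem}\label{main}
Let $M$ be a Hamiltonian $S^1$-space, $\rho=b_2(M)$, and $J$ an invariant compatible almost complex structure. Let $\iota$ be an integer such that every non-constant $J$-holomorphic sphere has Chern number at least $\iota$.
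\begin{itemize}
\item[(i)] If the moment map attains its minimum, or its maximum, at a single point, then
\[ \rho\,(\iota-1)\le n. \]
\item[(ii)] If all the fixed points are isolated and $\rho(\iota-1)=n$, then
\[ H^*(M;\Z)=\Z[D_1,\dots,D_\rho]/(D_1^{\iota},\dots,D_\rho^{\iota}),\qquad c(M)=\prod_{i=1}^\rho(1+D_i)^{\iota}, \]
with $D_i\in H^2(M;\Z)$. Moreover there is a weight-preserving bijection between the fixed points of $M$ and those of a linear circle action on $(\C P^{\iota-1})^\rho$.
\end{itemize}
\end{theorem}

If $M$ is positive monotone we may take $\iota=k_0$, which gives:

\begin{corollary}[{\bf Symplectic Mukai inequality}]\label{mukai}
A positive monotone Hamiltonian $S^1$-space with isolated fixed points satisfies
\[ k_0\le \frac{n}{b_2(M)}+1 .\]
Equality holds if and only if $M$ has the integral cohomology ring and the total Chern class of $(\C P^{k_0-1})^{b_2(M)}$.
\end{corollary}

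In the case of equality, each of the roots $-1,\dots,-k_0+1$ of the Hilbert polynomial therefore has multiplicity $b_2(M)$.

Some positivity is necessary in Corollary \ref{mukai} (Example \ref{ex1}). The next theorem, proved in Section \ref{sec:c1}, needs neither positivity nor isolated fixed points.

\begin{theorem}\label{general}
Let $M$ be any Hamiltonian $S^1$-space. Then $c_1$ is not nilpotent in the small quantum cohomology of $M$. Moreover:
\begin{itemize}
\item[(I)] $1\le k_0\le N\le n+1$;
\item[(II)] if $N=n+1$, then $H^*(M;\Q)\cong H^*(\C P^n;\Q)$ as graded rings;
\item[(III)] if $N=n$, then $b_{2j}(M)\le 2$ for every $j$.
\end{itemize}
\end{theorem}

For $N=n-1$ there is no bound on $b_2(M)$ (Example \ref{ex1}). Together, the two theorems describe the extremal case of \eqref{sab} under its original hypotheses.

\begin{corollary}\label{ko}
A Hamiltonian $S^1$-space with isolated fixed points and $k_0=n+1$ has exactly $n+1$ fixed points and is homotopy equivalent to $\C P^n$. Its Chern classes and weights are those of a linear action on $\C P^n$.
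\end{corollary}

We do not prove that the extremal spaces are diffeomorphic or symplectomorphic to their models. All our results concern Hamiltonian actions, and Corollary \ref{ko} is false for almost complex $S^1$-manifolds, even those of Todd genus one (Example \ref{ex2}).

\subsection{Comparison with earlier results}
Caviedes Castro, Pabiniak and Sabatini \cite{CPS} asked whether the Mukai inequalities hold for positive monotone symplectic manifolds, and verified them for generalised flag varieties. The closest results known to us are those of Holmes \cite{Ho}, who treats GKM torus actions by equivariant Gromov--Witten theory. He proves the inequality when the pseudoindex is at least $(n+2)/2$ or the GKM graph has a `special vertex', and he classifies the graphs of pseudoindex $n$ and $n+1$. Corollary \ref{gkm} below gives the inequality for all Hamiltonian GKM spaces.

For circle actions with $k_0=n+1$, Hattori \cite{Ha} and Li \cite{Li1,Li2} obtain the standard cohomology ring and Chern classes \emph{assuming} that there are $n+1$ fixed points. Other relations between the index and the Betti numbers appear in \cite{GHS,Ch,BCSS}. McDuff \cite{MD2} proved that every Hamiltonian $S^1$-space is uniruled. Bounds on $N$ for pseudo-rotations, under conditions on the linearised map, are discussed in \cite{CGG}.

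For Fano manifolds, a proof of the generalised Mukai conjecture is given in the recent preprint \cite{OA}. The reduction of the inequality to a non-zero product of two-point Gromov--Witten operators in independent classes appears there, and our proof ends with the same degree count. In \cite{OA} the product comes from free rational curves and a projective embedding, and the equality case rests on families of rational curves. These tools are not available here, and we use no result of \cite{OA}. We obtain the product from the shift operator of the action and the Morse theory of the moment map.

\section{Background and preliminary results}

Cohomology has complex coefficients unless stated otherwise. The \emph{degree} of a class is half of its cohomological degree.

\subsection{Equivariant cohomology}
We refer to \cite{AB,Ki} for this subsection. Write $H^*_{S^1}(pt)=\C[x]$, where $x$ is the Chern class of the standard representation. Let $M$ be a Hamiltonian $S^1$-space and $\HH=H^{\mathrm{even}}_{S^1}(M)$. This is a free $\C[x]$-module with $\HH/x\HH=H^{\mathrm{even}}(M)$, and the pairing $\int_M ab$ is perfect. Restriction to the fixed point set is injective, and is an isomorphism after inverting $x$.

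We fix a homogeneous basis of $\HH$, whose degrees lie between $0$ and $n$. Classes, functionals and operators then become columns, rows and matrices depending on $x$. For such an object $Y$ we write $Y(y)$ for the result of substituting $y$ for $x$.

Choose the sign of the moment map $\psi$ so that the weights at its minimum are non-negative, and fix a point $p_0$ in the minimum. We identify $H^2(M)$ with the space of classes in $H^2_{S^1}(M)$ vanishing at $p_0$. A class $D\in H^2(M)$ restricts to $D_Fx$ at each point of a fixed component $F$, for some $D_F\in\C$. We normalise $\psi$ so that $[\omega]_F=-\psi(F)$; in particular $\psi\ge\psi(p_0)=0$. Cup product by $D$ is also denoted by $D$. Its eigenvalues are the $D_Fx$, and it is nilpotent at $x=0$.

The function $\psi$ is Morse--Bott, and its minimum is the only fixed component without negative weights.

\begin{lemma}[\cite{Ki}]\label{morse}
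Let $F$ be a fixed component and $a\in\HH$ a homogeneous class vanishing on all the fixed components with $\psi<\psi(F)$. Then $a|_F$ is a multiple of the equivariant Euler class of the negative normal bundle of $F$. In particular, if $a|_F\ne0$ then $F$ has at most $\deg a$ negative weights.
\end{lemma}

\subsection{Equivariant quantum cohomology}
Let $(X,\omega)$ be a compact symplectic manifold with a Hamiltonian action of a torus $T$ and an invariant compatible $J$. A class in $\Gamma_X=H_2(X;\Z)/\text{torsion}$ is \emph{effective} if it is a non-empty sum of classes of non-constant $J$-holomorphic spheres. Effective classes have positive area, and by Gromov compactness only finitely many have area below a given bound.

For an integral domain $R$, let $\Lambda_R$ be the ring of series $\sum_{\beta\in\Gamma_X}r_\beta q^\beta$, with $r_\beta\in R$, which have finitely many non-zero terms below each area bound. It is again an integral domain. For $D\in H^2(X)$ put $\partial_Dq^\beta=D(\beta)q^\beta$.

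We use the following standard properties of genus zero Gromov--Witten invariants. See \cite{Ru} and \cite[Section 5]{Hi} for the equivariant theory on general symplectic manifolds, and \cite{Ru,LO} for invariants of families.
\begin{itemize}
\item[(Q1)] The equivariant quantum product $a*b=ab+\sum_\beta q^\beta(a*b)_\beta$, summed over effective classes, is $H_T^*(pt)$-bilinear, unital, associative and graded commutative. It is homogeneous for $\deg q^\beta=c_1(\beta)$, and $\int_X a*b=\int_Xab$. Setting the equivariant parameters to zero gives the ordinary quantum product.
\item[(Q2)] Define self-adjoint operators $A_\beta$, of degree $1-c_1(\beta)$, by the two-point invariants: $\int_XA_\beta(a)\,b=\langle a,b\rangle_\beta$. Then quantum multiplication by $D\in H^2_T(X)$ is
\[ C_D=D+\sum_{\beta\text{ effective}}D(\beta)\,q^\beta A_\beta .\]
\item[(Q3)] Fibrewise invariants commute with base change. Thus the $A_\beta$ are natural for homomorphisms $T'\to T$. Also, let $X\to\C P^1$ be an equivariant Hamiltonian fibration with holomorphic projection, and $i\colon Y\to X$ the inclusion of an invariant fibre, with $\Gamma_Y\to\Gamma_X$ injective. Then $i^*A^X_\beta=A^Y_\beta i^*$ for $\beta\in\Gamma_Y$, and by adjunction $A_\beta^Xi_*=i_*A_\beta^Y$.
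\end{itemize}
For $X=M$ and $D\in H^2(M)$, set $\nabla_D=\partial_D+C_D$. These operators commute, because the $C_D$ commute and $\partial_DC_{D'}=\partial_{D'}C_D$.

\subsection{The shift operator}
Let $E$ be the quotient of $S^3\times M$ by $(tz,m)\sim(z,tm)$, for $t\in S^1$. It is a Hamiltonian fibration over $\C P^1$ with fibre $M$, on which $T^2$ acts through $S^3\subset\C^2$. Minimal coupling gives $E$ an invariant symplectic form and an invariant compatible almost complex structure for which the projection is holomorphic.

Write $H^*_{T^2}(pt)=\C[x,y]$, and let $i_0,i_\infty$ be the inclusions of the fibres over $[1:0]$ and $[0:1]$. The torus acts on them through its first and second factor respectively. Each $a\in\HH$ induces a class $\hat a\in H^*_{T^2}(E)$ with $i_0^*\hat a=a(x)$ and $i_\infty^*\hat a=a(y)$. In particular $\Gamma_E=\Gamma_M\oplus\Z\sigma$, where $\sigma$ is the section defined by $p_0$. We have $\hat D(\sigma)=0$ for $D\in H^2(M)$. We also have $\hat x(\sigma)=-1$, as $\hat x$ is the Chern class of the tautological bundle of $\C P^1$. Set
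\[ B=\sum_{\beta\in\Gamma_M}q^\beta A^E_{\sigma+\beta},\qquad S(x,y)=i_0^*\,B\,i_{\infty*}. \]
Then $S$ is a matrix over $\Lambda_{\C[x,y]}$, and as an operator it is homogeneous of some degree $\kappa$. Our last external input is the following.
\begin{itemize}
\item[(Q4)] $S(0,0)$ is the Seidel map of the action, which is an isomorphism \cite{Se,MD1}. We only use that $\det S(0,0)\ne0$.
\end{itemize}

The next proposition is a version of the known properties of shift operators; see \cite{OP,Ir} for algebraic varieties and \cite{LJ,GMP} for monotone manifolds. We derive it from (Q1)--(Q4).

\begin{prop}\label{shift}
The matrix $S$ is invertible over $\Lambda_{\C[x,y]}$, and for every $D\in H^2(M)$
\begin{equation}\label{eq:shift}
(x-y)\,\partial_DS+C_D(x)\,S-S\,C_D(y)=0 .
\end{equation}
\end{prop}

\begin{proof}
Effective classes of $E$ have non-negative degree over $\C P^1$. Modulo $q^{2\sigma}$, quantum multiplication by $\hat D$ is $\hat C+q^\sigma\partial_DB$, where $\hat C$ collects the cup product and the fibre classes. Quantum multiplication by $\hat x$ is $\hat x-q^\sigma B$. They commute, so $[\hat C,B]+[\hat x,\partial_DB]=0$. Composing with $i_0^*$ and $i_{\infty*}$ and using (Q3) gives \eqref{eq:shift}.

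It follows that $(x-y)\partial_D\det S=(\tr C_D(y)-\tr C_D(x))\det S$. Write $\tr D=\tau(D)x$, and put
\[ t=\sum_\beta q^\beta\,\frac{\tr A_\beta(x)-\tr A_\beta(y)}{x-y}. \]
Then $e^t$ is a unit of $\Lambda_{\C[x,y]}$ of degree $0$, and $\partial_D(e^t\det S)=-\tau(D)\,e^t\det S$ for all $D$. Hence $e^t\det S=f(x,y)q^\gamma$ for a single class $\gamma$ and a homogeneous polynomial $f$. By (Q4) we have $f(0,0)\neq0$, so $f$ is a non-zero constant.
\end{proof}

\section{The first Chern class and the minimal Chern number}\label{sec:c1}

In this section $M$ is any Hamiltonian $S^1$-space. Let $\K$ be an algebraic closure of the fraction field of $\Lambda_\C$. We embed $\Lambda_{\C[x]}\subset\K[[x]]$ in the algebraically closed field of Puiseux series in $x$ over $\K$, and denote $d/dx$ by a prime. Put
\[ U=S(x,x),\qquad W=C_{c_1}+\kappa x .\]
These matrices commute by \eqref{eq:shift}. The next lemma is a form of the Lagrangian property of equivariant quantum cohomology, for which see \cite{GMP} in the monotone case.

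\begin{lemma}\label{eigen}
Every joint eigenvalue $(\lambda,s)$ of $(W,U)$ satisfies $s\lambda'=xs'$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal matrix of the degrees of the basis. Homogeneity gives $xU'=\kappa U-\partial_{c_1}U-[\Delta,U]$. Differentiating \eqref{eq:shift} in $y$ at $y=x$ gives $UC_{c_1}'=-\partial_{c_1}U+[W,S_y]$, where $S_y=(\partial S/\partial y)(x,x)$. Therefore
\begin{equation}\label{comm}
UW'-xU'=[Y_1,U]+[W,Y_2]
\end{equation}
with $Y_1=\Delta$ and $Y_2=S_y$.

A change of basis over the Puiseux field adds terms $[W,Y]$ and $[U,Y]$ to the conjugates of $W'$ and $U'$. Since $U[W,Y]=[W,UY]$, an identity of the form \eqref{comm} holds in every basis. Choose one in which $W$ and $U$ are block diagonal, each block being upper triangular with a single joint eigenvalue. The trace of \eqref{comm} on a block gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
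By Proposition \ref{shift}, both $s$ and $s^{-1}$ are integral over $\K[[x]]$. So $s$ has order $0$ in $x$, and $xs'/s$ has positive order. Suppose that $W(0)$, which is ordinary quantum multiplication by $c_1$, is nilpotent. Then every eigenvalue $\lambda$ has positive order, and by Lemma \ref{eigen} it has order greater than $1$. Hence the coefficient of $x^2$ in $\tr W^2$ is zero.

On the other hand, effective classes have positive area, so the coefficient of $q^0$ in $\tr W^2$ is
\[ x^2\sum_F\big((c_1)_F+\kappa\big)^2\dim H^{\mathrm{even}}(F). \]
Up to a common additive constant, the integer $(c_1)_F+\kappa$ is the sum of the weights at $F$. That sum is positive at the minimum and negative at the maximum, so the expression above is not zero. Thus $c_1$ is not nilpotent.

From now on set $x=0$. If $A_\beta$ vanished whenever $c_1(\beta)>0$, then $C_{c_1}$ would raise cohomological degree and be nilpotent. So $A_\beta\ne0$ for some effective $\beta$ with $c_1(\beta)>0$. As $A_\beta$ has degree $1-c_1(\beta)\ge-n$, we obtain
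\begin{equation}\label{pos}
\omega(\beta)>0,\qquad 1\le c_1(\beta)\le n+1 .
\end{equation}
Since $\beta$ is spherical, (I) follows.

The quantum cohomology $H^*(M)\otimes\K$ is graded by cohomological degree modulo $2N$. Let $Q_0$ be its part of degree $0$. It contains $c_1^{*N}$, which is not nilpotent.

If $N=n+1$ then $Q_0=\K$, so $c_1$ is invertible. Multiplication by $c_1$ identifies all the even pieces with $H^0(M)\otimes\K$, and all the odd pieces with $H^{2n+1}(M)\otimes\K=0$. Since $[\omega]^n\ne0$, this proves (II).

If $N=n$ then $\dim Q_0=2$. If $c_1$ is invertible, all the even pieces have dimension $2$, and (III) holds. Otherwise $c_1^{*n}$ is neither invertible nor nilpotent, so $Q_0=\K e_1\oplus\K e_2$ for orthogonal idempotents $e_1,e_2$. Let $0<j<n$, and let $a$ be a non-zero element of $V_i=e_i*(H^{2j}(M)\otimes\K)$. Choose $b\in H^{2n-2j}(M)$ with $\int_Mab\ne0$. Then $a*b$ is a non-zero multiple of $e_i$. For any $a'\in V_i$ we have $b*a'\in\K e_i$, so associativity shows that $a'$ is a multiple of $a$. Hence $b_{2j}(M)=\dim V_1+\dim V_2\le2$.
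\end{proof}

\section{The Mukai inequality}\label{sec:ineq}

\emph{Throughout this section the minimum of $\psi$ is the single point $p_0$.} We prove the following statement, which requires no positivity.

\begin{theorem}\label{product}
There are effective classes $\beta_1,\dots,\beta_l$ spanning $H_2(M;\Q)$ such that $A_{\beta_1}\cdots A_{\beta_l}\ne0$ on $\HH$. In particular $\sum_{i=1}^l(c_1(\beta_i)-1)\le n$.
\end{theorem}

\subsection{The solutions attached to the minimum}
Let $\OO\subset\C(x)$ be the ring of rational functions regular at $x=0$. We first construct the usual fundamental solution of the quantum connection (cf.\ \cite{Gi}).

\begin{lemma}
There is a matrix $L=1+\sum_{\beta\text{ effective}}q^\beta L_\beta$ over $\Lambda_\OO$ such that $\partial_DL+C_DL=LD$ for every $D\in H^2(M)$.
\end{lemma}

\begin{proof}
The operators $\mathcal D_DY=\partial_DY+C_DY-YD$ commute with each other. For effective $\beta$, the operator $\omega(\beta)+\mathrm{ad}[\omega]$ is invertible on matrices over $\OO$, because $\mathrm{ad}[\omega]$ is nilpotent at $x=0$. So $\mathcal D_{[\omega]}L=0$ can be solved by induction on the area. The series $\mathcal D_DL$ is supported on effective classes and is killed by $\mathcal D_{[\omega]}$. The same induction shows that it vanishes.
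\end{proof}

Let $r$ be the row representing restriction to $p_0$, and $P\in\HH$ the class dual to $p_0$. Then $rD=0$ and $DP=0$ for $D\in H^2(M)$, and $e=rP\ne0$ is the equivariant Euler class at $p_0$. Define
\[ u=rL^{-1},\qquad v=LP .\]
We have $uv=e$ and $\partial_Du=uC_D$. Thus $\partial_D(u\phi)=u\nabla_D\phi$ for every column $\phi$.

For the rest of this section $S$ stands for $S(x,x-1)$. The device of conjugating $S$ by $L$ is taken from \cite{Ir}.

\begin{lemma}\label{poly}
There are non-zero \emph{polynomials} $g,\tilde g\in\C[x]$ such that
\[ u(x)\,S=g(x)\,u(x-1),\qquad S\,v(x-1)=\tilde g(x)\,v(x). \]
\end{lemma}

\begin{proof}
Write $L(x)^{-1}SL(x-1)=\sum_\beta q^\beta\mathcal S_\beta$, a matrix over $\Lambda_{\C(x)}$. By \eqref{eq:shift},
\begin{equation}\label{classical}
\big(D(\beta)+D(x)\big)\,\mathcal S_\beta=\mathcal S_\beta\,D(x-1),
\end{equation}
where $D(x)$ is the matrix of cup product. Take $D=[\omega]$. The component of $\mathcal S_\beta$ from the generalised eigenspace with eigenvalue $-\psi(F')(x-1)$ to that with eigenvalue $-\psi(F)x$ vanishes unless $\psi(F)=\psi(F')=\omega(\beta)$. The generalised eigenspace with eigenvalue $0$ is spanned by $P$, and $r$ kills all the others.

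Hence $\mathcal S_\beta=0$ if $\omega(\beta)<0$. If $\omega(\beta)>0$, then $r(x)\mathcal S_\beta=0$ and $\mathcal S_\beta P(x-1)=0$. If $\omega(\beta)=0$, then $\mathcal S_\beta=h_\beta P(x)r(x-1)$ for some $h_\beta\in\C(x)$, and \eqref{classical} for arbitrary $D$ forces $h_\beta=0$ unless $\beta=0$. This proves the two formulas with $g=h_0e(x)$ and $\tilde g=h_0e(x-1)$.

Since $L$ is $1$ plus terms of positive area, $\mathcal S_0$ is also the coefficient of $q^0$ in $S$, which has polynomial entries. So $h_0=\int_M\mathcal S_0(1)$ is a polynomial. It is non-zero because $S$ is invertible.
\end{proof}

Let $\mathcal M$ be the module of columns over $\Lambda_{\C[x]}$. The next proposition is the key step.

\begin{prop}\label{key}
Let $\phi\in\mathcal M$ and $D\in H^2(M)$. If $u\phi\ne0$ and $\partial_D(u\phi)=0$, then $D=0$.
\end{prop}

\begin{proof}
\emph{Step 1: we may assume that $u\phi$ does not vanish at $x=0$.} The map $\T\phi=S\phi(x-1)$ is a bijection of $\mathcal M$. By Lemma \ref{poly}, for every integer $k\ge0$,
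\[ (u\phi)(x+k)=g(x+1)\cdots g(x+k)\,(u\,\T^{-k}\phi)(x). \]
Each $u\,\T^{-k}\phi$ lies in $\Lambda_\OO$ and is killed by $\partial_D$. If all of them vanished at $x=0$, every coefficient of $u\phi$ would be a rational function vanishing at all the non-negative integers, and $u\phi$ would be zero. So we can replace $\phi$ by a suitable $\T^{-k}\phi$.

\emph{Step 2: a dual statement.} The submodule $\mathcal K=\{\phi'\in\mathcal M\mid u\phi'=0\}$ is preserved by $\T^{\pm1}$ and by every $\nabla_{D'}$, and it contains $\nabla_D\phi$. We claim that there is a row $\xi$ over $\Lambda_{\C[x]}$ which annihilates $\mathcal K$ and for which $\xi v$ does not vanish at $x=0$.

Write $u=\sum_jf_j\xi_j$, a finite sum in which the $\xi_j$ are rows over $\Lambda_{\C[x]}$, and the $f_j\in\operatorname{Frac}\Lambda_{\C(x)}$ are linearly independent over $\operatorname{Frac}\Lambda_{\C[x]}$. Every $\xi_j$ annihilates $\mathcal K$. Since $uv\ne0$, one of them, say $\xi^{(0)}$, satisfies $\xi^{(0)}v\ne0$. The rows defined by $\xi^{(k+1)}=\xi^{(k)}(x-1)S^{-1}$ also annihilate $\mathcal K$, and by Lemma \ref{poly}
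\[ (\xi^{(0)}v)(x-k)=\tilde g(x-k+1)\cdots\tilde g(x)\,(\xi^{(k)}v)(x). \]
As in Step 1, some $\xi=\xi^{(k)}$ has the required property.

Now expand
\[ L^{-1}\phi=\sum_\beta q^\beta a_\beta,\qquad \xi L=\sum_\gamma q^\gamma\int_Mb_\gamma\cdot(\;\;),\qquad a_\beta,b_\gamma\in\HH\otimes_{\C[x]}\OO .\]
By Steps 1 and 2 there are coefficients $a=a_{\beta_0}$ and $b=b_{\gamma_0}$ whose restrictions to $p_0$ are non-zero at $x=0$. As $M$ is connected, \emph{the restrictions of $ab$ to all the fixed points have the same non-zero value at $x=0$.}

\emph{Step 3: the lowest level on which $D$ is non-zero.} Suppose that $D\ne0$. Choose a fixed component $F_0$ with $D|_{F_0}\ne0$ in $H^2_{S^1}(F_0)$ and with $\psi(F_0)$ minimal. It is not $p_0$. By Lemma \ref{morse} it has exactly one negative weight, and $D|_{F_0}$ is a non-zero scalar multiple of the negative Euler class. So $D_{F_0}\ne0$.

Let $\mathcal F$ be the set of fixed components $F$ with $D'_F=D'_{F_0}$ for all $D'\in H^2(M)$. Each $F\in\mathcal F$ has $\psi(F)=\psi(F_0)$ and $D|_F\ne0$, and so has exactly one negative weight as well. Let $2d$ be the largest dimension of a member of $\mathcal F$, and put $\theta=[\omega]+\psi(F_0)x$. On each $F\in\mathcal F$, the class $\theta$ restricts to the ordinary symplectic class of $F$.

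\emph{Step 4: isolating $\mathcal F$.} Let $D_1,\dots,D_\rho$ be a basis of $H^2(M)$, and let $\Pi$ be a polynomial in $\rho$ variables over $\C(x)$. After clearing denominators, $\Pi(\nabla_{D_1},\dots,\nabla_{D_\rho})\nabla_D\phi$ lies in $\mathcal K$, so it is killed by $\xi$. Since $L^{-1}\nabla_{D'}L=\partial_{D'}+D'$, the coefficient of $q^{\beta_0+\gamma_0}$ gives
\begin{equation}\label{sep}
\sum_{\beta+\gamma=\beta_0+\gamma_0}\int_M b_\gamma\,\Pi\big(D_1(\beta)+D_1,\dots,D_\rho(\beta)+D_\rho\big)\,\big(D(\beta)+D\big)\,a_\beta=0 .
\end{equation}
Only finitely many pairs in this sum have $a_\beta$ and $b_\gamma$ both non-zero.

Decompose each $a_\beta$ in $\bigoplus_FH^{\mathrm{even}}(F)\otimes\C(x)$. On the summand labelled $(\beta,F)$, the operators $D_i(\beta)+D_i$ have the single joint eigenvalue $(D_i(\beta)+(D_i)_Fx)_i$. This agrees with the joint eigenvalue of $(\beta_0,F_0)$ exactly when $\beta=\beta_0$ and $F\in\mathcal F$. On those summands $D(\beta_0)+D$ is invertible, since $D_{F_0}\ne0$. By the Chinese remainder theorem we can choose $\Pi$ acting as $\theta^d(D(\beta_0)+D)^{-1}$ on them, and as zero on the finitely many others.

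Let $\pi_F$ be the product of the non-zero weights at $F$, and let $p_F$ be a point of $F$. By the localisation formula, \eqref{sep} becomes
\[ x^{d-n}\sum_{F\in\mathcal F,\ \dim F=2d}\frac{(ab)|_{p_F}}{\pi_F}\int_F\omega^d=0 .\]
Multiply by $x^{n-d}$ and set $x=0$. We obtain $\sum_F\pi_F^{-1}\int_F\omega^d=0$. But this sum is non-empty and all its terms are negative, a contradiction.
\end{proof}

\subsection{Products of two-point operators}
\begin{proof}[Proof of Theorem \ref{product}]
A \emph{word} is a finite sequence $\mathbf w=(\beta_1,\dots,\beta_l)$ of effective classes. Its \emph{rank} is the dimension of their span, and we put $A_{\mathbf w}=A_{\beta_1}\cdots A_{\beta_l}$. The empty word has $uA_{\mathbf w}=u\ne0$. Among the words with $uA_{\mathbf w}\ne0$ choose one of maximal rank, and suppose that this rank is less than $\rho$. Let $D\in H^2(M)$ be non-zero and vanish on all the letters of $\mathbf w$.

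If $D(\beta)=0$, the coefficient of $q^\beta$ in $[C_D,C_{[\omega]}]=0$ reads
\begin{equation}\label{wdvv}
\omega(\beta)\,[D,A_\beta]=-\sum_{\beta'+\beta''=\beta}D(\beta')\,\omega(\beta'')\,[A_{\beta'},A_{\beta''}],
\end{equation}
where $\beta'$ and $\beta''$ are effective. Replacing a letter $\beta$ of $\mathbf w$ by $\beta'$ and $\beta''$, with $D(\beta')\ne0$, raises the rank. By maximality, $u[D,A_{\mathbf w}]=0$. For the same reason $uA_\beta A_{\mathbf w}=0$ whenever $D(\beta)\ne0$. Therefore
\[ \partial_D(uA_{\mathbf w})=uC_DA_{\mathbf w}=uDA_{\mathbf w}=uA_{\mathbf w}D .\]
So a non-zero coefficient of $q^\beta$ in $uA_{\mathbf w}$ is a left eigenvector of $D$ with eigenvalue $D(\beta)$. The eigenvalues of $D$ lie in $\C x$, so $D(\beta)=0$. Thus $\partial_D(uA_{\mathbf w})=0$. Taking for $\phi$ a column of $A_{\mathbf w}$ with $u\phi\ne0$, we contradict Proposition \ref{key}.

Hence $\mathbf w$ has rank $\rho$. The operator $A_{\mathbf w}$ is non-zero, $\C[x]$-linear and of degree $\sum_i(1-c_1(\beta_i))$. This degree is at least $-n$, because $\HH$ is non-negatively graded and generated in degrees at most $n$.
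\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Reversing the action if necessary, we may assume that the minimum is isolated. We may also assume $\iota\ge2$. In Theorem \ref{product} we have $l\ge\rho$ and $c_1(\beta_i)\ge\iota$, so
\begin{equation}\label{count}
\rho(\iota-1)\le\sum_{i=1}^l(c_1(\beta_i)-1)\le n . \qedhere
\end{equation}
\end{proof}

\begin{corollary}\label{gkm}
Let a torus act on $M$ in a Hamiltonian way, with isolated fixed points and pairwise independent weights at each of them (a GKM action). If $\iota$ is the least Chern number of a torus-invariant sphere, then $b_2(M)(\iota-1)\le n$.
\end{corollary}

\begin{proof}
Assume $\iota\ge2$, and choose a circle with the same fixed points. By the localisation formula for GKM spaces \cite[Section 5]{Hi} and (Q3), $A_\beta$ vanishes unless $\beta$ is a sum of classes of torus-invariant spheres. So \eqref{count} still holds.
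\end{proof}

\section{The case of equality}\label{sec:eq}

We now assume the hypotheses of Theorem \ref{main} (ii), and put $m=\iota-1\ge1$. As $\psi$ is a Morse function with even indices, $M$ is simply connected and its integral cohomology is free and concentrated in even cohomological degrees.

Equality in \eqref{count} shows that $\beta_1,\dots,\beta_\rho$ is a basis of $H_2(M;\Q)$ with $c_1(\beta_i)=\iota$. Let $D_1,\dots,D_\rho\in H^2(M;\Q)$ be the dual basis, so that $c_1=\iota\sum_iD_i$, and write $A_i=A_{\beta_i}$. No $\beta_i$ is a sum of two effective classes, so \eqref{wdvv} gives
\begin{equation}\label{c}
[D_j,A_i]=0\qquad\text{for }j\ne i .
\end{equation}
The non-zero operator $A_1\cdots A_\rho$ has degree $-n$, so it is a multiple of $\int_M$. Taking adjoints, we find a constant $C\ne0$ with
\begin{equation}\label{int}
A_1\cdots A_\rho(a)=A_\rho\cdots A_1(a)=C\int_Ma\qquad\text{for all }a\in\HH .
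\end{equation}

\subsection{The cohomology ring}
\begin{lemma}\label{ring}
$H^*(M)=\C[D_1,\dots,D_\rho]/(D_1^{m+1},\dots,D_\rho^{m+1})$.
\end{lemma}

\begin{proof}
Set $x=0$. Let $a$ be homogeneous of positive degree, and let $B_i$ be the coefficient of $q^{\beta_i}$ in the operator $a\,*$. The coefficient of $q^{\beta_i}$ in $[a\,*,C_{D_i}]=0$ gives $[a,A_i]=[D_i,B_i]$. Using \eqref{c}, \eqref{int} and $aP=D_iP=0$, we obtain
\[ Ca=[a,A_1\cdots A_\rho]P=\sum_iD_i\,A_1\cdots A_{i-1}B_iA_{i+1}\cdots A_\rho P .\]
By induction on the degree, the $D_i$ generate $H^*(M)$.

Suppose that $\int_MD_1^{k_1}\cdots D_\rho^{k_\rho}\ne0$, so that $\sum_ik_i=\rho m$. By \eqref{c} and \eqref{int}, for every $j$ both
\[ A_j\cdots A_1(D_1^{k_1}\cdots D_j^{k_j})\quad\text{and}\quad A_{j+1}\cdots A_\rho(D_{j+1}^{k_{j+1}}\cdots D_\rho^{k_\rho}) \]
are non-zero. Each $A_i$ has degree $-m$, so $k_1+\dots+k_j\ge jm$ and $k_{j+1}+\dots+k_\rho\ge(\rho-j)m$. Hence every $k_i$ equals $m$. The relations now follow from Poincar\'e duality.
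\end{proof}

For a fixed point $p$, define $z_i(p)\in\Q$ by $D_i|_p=-z_i(p)x$. Then
\begin{equation}\label{psi}
\psi(p)=\sum_i\omega(\beta_i)\,z_i(p),\qquad\text{with }\omega(\beta_i)>0 .
\end{equation}

\begin{lemma}\label{grid}
The map $(z_1,\dots,z_\rho)$ is a bijection from $M^{S^1}$ onto a product $Z_1\times\dots\times Z_\rho$, where each $Z_i$ has $m+1$ elements and least element $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{ring}, the monomials in the $D_i$ with all exponents at most $m$ form a $\C[x]$-basis of $\HH$. For degree reasons $A_j(D_j^k)=0$ for $k<m$, and $A_j(D_j^m)$ is a constant. This constant is non-zero, since otherwise \eqref{c} would give $A_j=0$.

Write $D_i^{m+1}=xR_i$ in $\HH$, where $R_i$ is a homogeneous polynomial of degree $m$ in $x,D_1,\dots,D_\rho$. Suppose that $R_i$ has degree $k\ge1$ in $D_j$ for some $j\ne i$, with leading coefficient $R'$. Multiplying the relation by $D_j^{m-k}$ and applying $A_j$ gives $xR'=0$ in $\HH$. This is impossible, as $R'$ is a non-trivial combination of basis monomials.

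So $f_i=D_i^{m+1}-xR_i$ involves only $x$ and $D_i$. Comparing bases, we get $\HH=\C[x,D_1,\dots,D_\rho]/(f_1,\dots,f_\rho)$. At $x=1$ this is the ring of functions on $M^{S^1}$, which gives the bijection. Finally $z_i(p_0)=0$ and $p_0$ minimises \eqref{psi}, so $\min Z_i=0$.
\end{proof}

\begin{lemma}\label{integral}
The classes $D_i$ form a basis of $H^2(M;\Z)$.
\end{lemma}

\begin{proof}
Let $p_i$ be the fixed point whose $i$-th coordinate is the least positive element of $Z_i$, and whose other coordinates are zero. By \eqref{psi}, $D_i$ vanishes at all the fixed points below $p_i$, so $p_i$ has Morse index $2$ by Lemma \ref{morse}. Since $b_2(M)=\rho$, there are no other points of index $2$.

Let $-w_i$ be the negative weight at $p_i$. For the metric $\omega(\cdot,J\cdot)$, the descending manifold of $p_i$ is an invariant $J$-holomorphic plane of finite area. It closes up to a $J$-holomorphic sphere, whose other pole is a lower fixed point $p_i'$. By Morse theory the classes $\gamma_i$ of these spheres form a basis of $H_2(M;\Z)$. Localisation on the sphere gives
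\[ w_i\gamma_i=z_i(p_i)\,\beta_i-\sum_jz_j(p_i')\,\beta_j .\]
If $z_j(p_i')\ne0$ then $\psi(p_j)\le\psi(p_i')<\psi(p_i)$. So, after reordering, the matrix expressing the $\gamma_i$ in terms of the $\beta_j$ is triangular, with diagonal entries $z_i(p_i)/w_i$. These entries are at least $1$, because
\[ \iota\le c_1(\gamma_i)\le\iota\,z_i(p_i)/w_i .\]
The inverse matrix has integer entries, so the determinant is $1$. Thus the $\beta_i$ form a basis of $H_2(M;\Z)$.
\end{proof}

\subsection{The weights and the Chern classes}
By Lemma \ref{integral} and \cite{HY}, each $D_i$ is the equivariant Chern class of an equivariant line bundle. In particular $Z_i\subset\Z$. For $\rho=1$, the next result goes back to Hattori \cite{Ha}.

\begin{prop}\label{weights}
The weights at a fixed point $p$ are the $n$ integers $z-z_i(p)$, where $1\le i\le\rho$ and $z\in Z_i\setminus\{z_i(p)\}$.
\end{prop}

\begin{proof}
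Call these integers the \emph{model weights}. For $k\ge1$, let $\nu_k^+(p)$ and $\nu_k^-(p)$ be the numbers of positive and of negative weights at $p$ which are divisible by $k$. Define $\mu_k^\pm(p)$ in the same way from the model weights. By M\"obius inversion it suffices to prove that $\nu^\pm_k=\mu^\pm_k$ for all $k$.

Let $Y_k(p)$ be the component of $M^{\Z_k}$ through $p$. It is a compact symplectic submanifold of dimension $2(\nu_k^+(p)+\nu_k^-(p))$. The group $\Z_k$ acts on the fibres of an equivariant line bundle over $Y_k(p)$ by a constant character. So the fixed points in $Y_k(p)$ belong to
\[ G=G_1\times\dots\times G_\rho,\qquad G_i=\{z\in Z_i\mid z\equiv z_i(p)\bmod k\}. \]
The class $\prod_i\prod_{z\in G_i,\,z<z_i(p)}(D_i+zx)$ has degree $\mu_k^-(p)$. It is non-zero at $p$, and by \eqref{psi} it vanishes at the points of $G$ below $p$. Lemma \ref{morse} on $Y_k(p)$, and the same argument for $-\psi$, give
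\begin{equation}\label{le}
\nu_k^-(p)\le\mu_k^-(p),\qquad \nu_k^+(p)\le\mu_k^+(p).
\end{equation}

Next we claim that, with $\varphi$ denoting Euler's function,
\begin{equation}\label{sum}
\sum_k\varphi(k)\big(\nu_k^+(p)-\nu_k^-(p)\big)=\sum_k\varphi(k)\big(\mu_k^+(p)-\mu_k^-(p)\big).
\end{equation}
The two sides are the sum of the weights and the sum of the model weights at $p$. Both have the form $\text{constant}-\iota\sum_iz_i(p)$, since $c_1=\iota\sum_iD_i$. Both add up to zero over all the fixed points: this is clear on the right, and on the left it follows from Poincar\'e duality on the components of each $M^{\Z_k}$. This proves \eqref{sum}.

We now argue by induction on $\psi(p)$, assuming the proposition at all lower fixed points. Fix $k$. We show first that $\nu_k^-(p)=\mu_k^-(p)$. By \eqref{le} we may assume that $\mu_k^-(p)>0$. Then the lowest point $p'$ of $G$ lies below $p$, so by induction $Y=Y_k(p')$ has dimension $2d$, where
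\[ d=\sum_i(|G_i|-1)=\mu_k^+(p)+\mu_k^-(p). \]
For $o\in G$, the class $\delta_o=\prod_i\prod_{z\in G_i\setminus\{z_i(o)\}}(D_i+zx)$ has degree $d$, and $o$ is the only point of $G$ at which it is non-zero. The difference $\delta_p-\delta_{p'}$ is $x$ times a class of degree $d-1$, so its integral over $Y$ vanishes. The fixed points of $Y$ lie in $G$, and therefore
\[ \int_Y\delta_p=\int_Y\delta_{p'}\ne0 \]
by localisation. It follows that $p\in Y$, so $\nu_k^+(p)+\nu_k^-(p)=d$. By \eqref{le} this gives $\nu_k^-(p)=\mu_k^-(p)$.

As this holds for every $k$, \eqref{sum} becomes $\sum_k\varphi(k)(\mu_k^+(p)-\nu_k^+(p))=0$. By \eqref{le} every term vanishes, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By Proposition \ref{weights}, the weights are those of the linear action on $(\C P^m)^\rho$ with exponents $Z_i$ on the $i$-th factor. Comparing restrictions to the fixed points, the total equivariant Chern class is $\prod_i\prod_{z\in Z_i}(1+D_i+zx)$. Setting $x=0$ gives $c(M)$. By localisation,
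\[ \int_MD_1^m\cdots D_\rho^m=\int_M\prod_i\prod_{z\in Z_i\setminus\{0\}}(D_i+zx)=1 .\]
So by Lemmas \ref{ring} and \ref{integral}, the ring $\Z[D_1,\dots,D_\rho]/(D_1^{m+1},\dots,D_\rho^{m+1})$ is a sublattice of finite index in $H^*(M;\Z)$ on which the Poincar\'e pairing is unimodular. Hence it is all of $H^*(M;\Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ko}]
By Theorem \ref{general} we have $N=n+1$ and $b_2(M)=1$. By \eqref{pos}, $M$ is then positive monotone. So Theorem \ref{main} (ii) applies with $\rho=1$ and $\iota=n+1$. By cellular approximation, $D_1$ is classified by a map $M\to\C P^n$. This map induces an isomorphism on integral cohomology, and both spaces are simply connected, so it is a homotopy equivalence.
\end{proof}

\section{Examples: the role of the hypotheses}

The products $(\C P^{k_0-1})^\rho$, with a generic linear circle action, attain equality in Corollary \ref{mukai} for all $k_0\ge2$ and $\rho\ge1$. The following examples show what fails under weaker hypotheses.

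\begin{exm}[{\bf Without positivity}]\label{ex1}
Let $n\ge3$, and write $\mathbb P(V)$ for the bundle of lines in $V$. The toric manifold $\mathbb P(\C^{n-1}\oplus\mathcal O(-2))\to\C P^1$ has index $n$ and $b_2=2$. Thus Theorem \ref{general} (III) is sharp. Since $2(n-1)>n$, Corollary \ref{mukai} fails without monotonicity.

The toric manifold $\mathbb P(\C^{n-2}\oplus\mathcal O(-3))\to\C P^2$ has index $n-1$. Blowing up a fixed point of the torus changes $c_1$ by $n-1$ times the exceptional class, so it preserves the index and raises $b_2$ by one. Hence $b_2$ is unbounded when $k_0=n-1$. In all these cases a generic circle in the torus has isolated fixed points.
\end{exm}

\begin{exm}[{\bf Almost complex manifolds}]\label{ex2}
We use the sum along free orbits of \cite{Ku}. Take $\C P^3$ with exponents $(0,1,2,5)$, and $S^6=G_2/SU(3)$ with weights $\pm(1,1,-2)$. Both equivariant first Chern classes are divisible by $4$. Remove a tubular neighbourhood of a free orbit from each, and glue along $S^1\times S^4$. The invariant almost complex structures extend over the neck, because $\pi_4(SO(6)/U(3))=\pi_4(\C P^3)=0$.

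Since $H^1(S^4;\Z)=H^2(S^4;\Z)=0$, the equivariant Mayer--Vietoris sequence shows that $c_1$ is still divisible by $4$. Exactly one fixed point has no negative weights, so by \cite{Sa} the Todd genus is $1$ and $k_0=4=n+1$. Yet there are six fixed points.
\end{exm}

\begin{rmk}
Corollary \ref{mukai} with no condition on the fixed point set would imply the Mukai inequality for every positive monotone manifold $X$, with or without symmetry. Indeed, if $X$ has index $k_0\ge2$, one could apply it to $X\times\C P^{k_0-1}$, with the circle acting on the second factor. We make no claim in that generality.
\end{rmk}

\end{document}
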